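\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\Rl}{\mathbb{R}}
\newcommand{\Cl}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\te}{\theta}
\newcommand{\Om}{\Omega}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\ve}{\mathbf{e}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\labelenumi}{{\em\roman{enumi})}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

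\title{Duality without Lorentz Symmetry\\ in Nets of Standard Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A positive matrix of polynomials on the mass shell defines a local, translationally covariant net of standard subspaces, and by second quantization a net of von Neumann algebras. In spacetime dimension $d\geq3$, we determine when such a net satisfies duality for all wedges, and which Lorentz transformations act on it. Both questions are translated into function theory, in a way resembling an approach of Lechner and Longo in one and two dimensions.

It follows that Haag duality does not imply Lorentz covariance in any dimension $d\geq3$, in contrast to Borchers' theorem for $d=2$. The counterexamples are generated by finitely many massive free fields, satisfy the relativistic spectrum condition and the time slice property, and can be chosen rotationally covariant. If rotations are not required, two particle species suffice.
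\end{abstract}

\section{Introduction}

In the operator-algebraic description of quantum field theory, Lorentz symmetry is usually a postulate of its own, alongside locality, translational covariance and the spectrum condition. Much of it is however already encoded in these other principles. They force the lower boundary of the energy-momentum spectrum to be Lorentz invariant \cite{BB85}. By a theorem of Borchers \cite{B92}, they also force the modular group of the algebra $\A(W)$ of a wedge $W$ to act on the translations as a group of boosts. In two dimensions, Borchers concluded that a net with {\em wedge duality}, $\A(W)'=\A(W')$, has a Poincar\'e covariant dual net.

It is natural to ask whether duality implies Lorentz covariance also in dimension $d\geq3$. The known constructions of the Poincar\'e group from modular data all need further input, such as modular covariance \cite{BGL95}, special relative positions of the wedge algebras \cite{B96}, or geometric modular action \cite{BDFS00}; see \cite{B00} for a review. Mund's proof of the Bisognano-Wichmann property for massive theories \cite{M01} takes Lorentz covariance as an assumption.

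The examples studied so far point to a positive answer. Yngvason's generalized free fields without Lorentz symmetry \cite{Y94} violate duality for some wedges. Gaier and Yngvason \cite{GY00} then proved that for one-component generalized free fields, wedge duality, geometric modular action and Lorentz covariance are {\em equivalent}, provided $d\geq4$, or $d=3$ and there is a mass gap. The infinite-component fields of \cite{S67} do not decide the matter, since they are Lorentz covariant, albeit under a representation different from the modular one. To our knowledge, the general question has remained open.

In this article we answer it in the negative, in every dimension $d\geq3$.

Our method has parallels with the work of Lechner and Longo \cite{LL15} on translationally covariant nets in one and two dimensions, which builds on \cite{LW11}. They pass from algebras to real subspaces of a one-particle space, where half line subspaces are Hardy spaces and local subspaces consist of entire functions. A modification of the net is then a function of momentum, and its effect on localization can be read off from its complex zeros and singularities. In their nets, a non-trivial inner function destroys duality and boost covariance together. We study complex zeros along every boost orbit of a higher-dimensional mass shell, and for matrices instead of scalar functions. The two properties then separate. Duality only asks that no zeros, and hence no Blaschke factors, occur on any single orbit. Covariance is a global condition on the matrix.

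To give an impression of the models, let $\Phi$ be a multiplet of hermitian Klein-Gordon fields whose two-point function is the usual one, multiplied in momentum space by
\begin{align}\label{eq:M}
	M=\begin{pmatrix}1-t^2+t^4 & t^3\\ t^3 & 1+t^2\end{pmatrix},\qquad \det M=1\,.
\end{align}
Here $t$ is a symmetric matrix depending on the spatial momentum, chosen such that $t^2$ and $t^3$ are polynomials, but $t$ is not. The first property gives locality and duality, and the second one excludes all boosts.

In Section~\ref{Sec:Nets} we introduce the nets defined by such matrices. In Section~\ref{Sec:Characterization} we show that wedge duality holds if and only if $\det M$ is constant, and that all symmetries of a dual net are given by polynomial matrices. The main Section~\ref{Sec:Examples} contains the counterexamples: a continuum of rotationally covariant ones, and one with two particle species, based on a hermitian form found by Parimala \cite{P78}. The results are discussed in Section~\ref{Sec:Conclusions}, and two lemmas on the ordinary free field are proven in Appendix~\ref{Sec:Appendix}.

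\section{Weights and their nets of standard spaces}\label{Sec:Nets}

We fix a dimension $d\geq3$ and a mass $m>0$, and write $p=(p_0,\vp)$, $px=p_0x_0-\vp\cdot\vx$ and $e_0=(1,\mathbf 0)$. Regions $O\subset\Rl^d$ are open and non-empty, and $O'$ is the interior of the spacelike complement of $O$. A wedge is a Poincar\'e transform of $W_0=\{x:x_1>|x_0|\}$. Lorentz transformations are always orthochronous. For a real subspace $H$ of a complex Hilbert space, $H'$ is its symplectic complement with respect to $\im\langle\,\cdot\,,\cdot\,\rangle$.

Let $Q=\{p\in\Rl^d:p^2=m^2\}$ be the mass shell with both of its sheets, $Q_+$ the upper sheet, and $d\mu=d\vp/2|p_0|$. We denote by $\R$ the ring of restrictions of complex polynomials to $Q$. Every $v\in\R$ has a unique decomposition
\begin{align}\label{eq:Decomposition}
	v(p)=v^{(0)}(\vp)+p_0\,v^{(1)}(\vp)
\end{align}
with polynomials $v^{(0)},v^{(1)}$, and thereby extends to the complex mass shell $Q_\Cl$.

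A matrix $D$ over $\R$ satisfies the {\em reality condition} if $D(-p)=\overline{D(p)}$ on $Q$. In this case, with $\hat f(p)=\int f(x)e^{ipx}dx$, multiplication of $\hat f|_Q$ by $D$ amounts to applying a differential operator with real constant coefficients to $f$. It therefore preserves real test functions and does not enlarge their supports.

\begin{definition}\label{Def:Weight}
	\begin{enumerate}
	\item A weight is an $N\times N$ matrix $M$ over $\R$ which satisfies the reality condition, is positive definite at each point of $Q$, and has a polynomially bounded inverse on $Q$.
	\item A weight is unimodular if $\det M$ is constant.
	\end{enumerate}
\end{definition}

For unimodular $M$, also $M^{-1}$ is a matrix over $\R$ satisfying the reality condition.

Given a weight, let $\Hil_M$ be the Hilbert space of $\Cl^N$-valued functions on $Q_+$ with scalar product $\langle\psi,\xi\rangle_M=\int_{Q_+}\psi^*M\xi\,d\mu$, and let $T(x)$ multiply by $e^{ipx}$. The net we are interested in is
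\begin{align}
	H_M(O):=\overline{\{\hat f|_{Q_+}\,:\,f\in C_c^\infty(O,\Rl^N)\}}\subset\Hil_M\,.
\end{align}
The weight $M=1$ describes $N$ ordinary free fields, and is indicated by the subscript $0$. For this weight it is known \cite{A64,BW75} that
\begin{align}\label{eq:FreeDuality}
	H_0(O')'=H_0(O)\qquad\text{if $O$ is a wedge or a double cone.}
\end{align}

\begin{proposition}\label{Prop:Basic}
	Let $M$ be a weight.
	\begin{enumerate}
	\item The net $H_M$ is isotonous, $H_M(\bigcup_jO_j)$ is generated by the $H_M(O_j)$, and $T(x)H_M(O)=H_M(O+x)$.
	\item $H_M(O)\subset H_M(O')'$.
	\item $H_M(O)+iH_M(O)$ is dense. In particular, $H_M(O)$ is standard if $O'\neq\emptyset$.
	\item If $O$ is a double cone and $O_1\subset O$ is a neighborhood of a Cauchy surface of $O$, then $H_M(O_1)=H_M(O)$.
	\end{enumerate}
\end{proposition}
\begin{proof}
	{\em i)} follows from the definition and a partition of unity. {\em ii)} follows from locality of $H_0$, because $\langle\hat f,\hat h\rangle_M=\langle\hat f,M\hat h\rangle_0$ and $M$ acts on $h$ as a real differential operator.

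	{\em iii)} If $\xi$ is orthogonal to $H_M(O)$, the tempered distribution $\int_{Q_+}M\xi\,e^{-ipx}d\mu$ vanishes on $O$. It is the boundary value of a function analytic in a tube, so $\xi=0$.

	{\em iv)} As for the ordinary free field, each test function in $O$ differs from one in $O_1$ by a term $(\Box+m^2)h$ with $h$ of compact support. This term does not contribute on $Q$.
\end{proof}

The norms of different weights are not comparable. To move between them, we multiply by the Fourier transform of a test function with small support. This is the device used in \cite[Sec.~4]{LL15} to produce local vectors at the cost of a slightly larger region.

\begin{lemma}\label{Lemma:Smoothing}
	Let $M,\tilde M$ be weights of the same size, and $g\in C_c^\infty(\Rl^d,\Rl)$. Multiplication by $\hat g$ is a bounded operator $\Hil_M\to\Hil_{\tilde M}$, and maps $H_M(O)$ into $H_{\tilde M}(O+\supp g)$.
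\end{lemma}
\begin{proof}
	The function $\hat g$ decays rapidly, whereas $\tilde M$ and $M^{-1}$ are polynomially bounded. The second claim follows from $\hat g\hat f=\widehat{g*f}$ by continuity.
\end{proof}

We now pass to the Bose Fock space over $\Hil_M$, with vacuum $\Om$ and second quantized translations, again denoted $T$. For a closed real subspace $H$, let $\M(H)$ be the von Neumann algebra generated by the Weyl operators $e^{i\Phi(\psi)}$, $\psi\in H$, where $\Phi(\psi)\Om=\psi$. Araki's theorem \cite{A63} states that $\M(H)'=\M(H')$. The subspace can be recovered from the algebra by
\begin{align}\label{eq:Recover}
	H=\overline{\{EA\Om\,:\,A=A^*\in\M(H)\}}\,,
\end{align}
with $E$ the projection onto the one-particle space. Indeed, $E\sin\Phi(\psi)\Om$ is a positive multiple of $\psi$. Conversely, a selfadjoint $A\in\M(H)$ commutes with $e^{is\Phi(\xi)}$ for $\xi\in H'$, which gives $\im\langle\xi,A\Om\rangle=0$ and hence $EA\Om\in H''=H$.

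We set $\A_M(O):=\M(H_M(O))$. This net is generated by the $N$ hermitian fields $\Phi(\hat f)$, which satisfy all Wightman axioms except possibly Lorentz covariance. It has a unique vacuum and $N$ particle species of mass $m$. By Proposition~\ref{Prop:Basic}, it is additive and has the Reeh-Schlieder and local time slice properties.

Lorentz symmetry will be understood in a weak sense, which requires neither a group law, nor continuity, nor any particular action on the fields.

\begin{definition}\label{Def:Equivalence}
	Let $M,\tilde M$ be weights of the same size and $\La$ a Lorentz transformation. A $\La$-equivalence from $\A_M$ to $\A_{\tilde M}$ is a unitary $V$ between the Fock spaces such that
	\begin{align*}
		VT(x)V^*=T(\La x)\,,\qquad V\A_M(W)V^*=\A_{\tilde M}(\La W)
	\end{align*}
	for all $x\in\Rl^d$ and all wedges $W$. If such a $V$ exists for $\tilde M=M$, we call $\La$ a symmetry of $\A_M$. If it exists for $\La=1$, we call the two nets equivalent.
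\end{definition}

\section{Duality and symmetries in terms of the weight}\label{Sec:Characterization}

We begin with duality. The orbits of the boosts preserving $W_0$ are parametrized by
\begin{align}\label{eq:Orbit}
	p(\te,q)=(m_q\cosh\te,\,m_q\sinh\te,\,q)\,,\qquad m_q=(m^2+|q|^2)^{1/2},\quad q\in\Rl^{d-2}.
\end{align}
On each of them we are in the two-dimensional setting of \cite{LL15}. Let $\mathrm S$ denote the strip $-\pi<\im\zeta<0$. The following standard fact is proven in Appendix~\ref{Sec:Appendix}.

\begin{lemma}\label{Lemma:Hardy}
	Let $\psi\in H_0(W_0)$. For almost all $q$, the function $\te\mapsto\psi(p(\te,q))$ is the boundary value of a function in the Hardy space $\mathbb H^2(\mathrm S,\Cl^N)$.
\end{lemma}

Roughly speaking, the vectors in $H_M(W_0)$ are analytic in $\mathrm S$, whereas those in $H_M(W_0')'$ only become analytic after multiplication by $M$. Zeros of $\det M$ thus play the part of the zeros of the inner function in \cite{LL15}. The next theorem makes this precise.

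\begin{theorem}\label{Thm:Duality}
	For a weight $M$, the following are equivalent:
	\begin{enumerate}
	\item $H_M(W')'=H_M(W)$ for every wedge $W$.
	\item $\det M$ has no zero on $Q_\Cl$.
	\item $M$ is unimodular.
	\end{enumerate}
	In this case, for each double cone $O$ and each region $O_1$ containing its closure,
	\begin{align}\label{eq:Sandwich}
		H_M(O)\subset H_M(O')'\subset H_M(O_1)\,.
	\end{align}
\end{theorem}
\begin{proof}
	$i)\Rightarrow ii)$ Assume that $\det M(z)=0$ for some $z\in Q_\Cl$. Then $z$ is not real. Choose a timelike two-dimensional subspace containing $\im z$. After a Lorentz transformation, which replaces $M$ by another weight satisfying {\em i)}, this is the $(x_0,x_1)$-plane. Then $z=p(\zeta_0,q_0)$ with real $q_0$ and $0<|\im\zeta_0|<\pi$. Reflecting $x_1$ if necessary, we have $\zeta_0\in\mathrm S$.

	Pick $g\in C_c^\infty(W_0,\Rl)$ with $\hat g(z)\neq0$. For $u\in\Rl^N$, the vector $\psi:=\hat gM^{-1}u$ lies in $\Hil_M$, and for $f\in C_c^\infty(W_0',\Rl^N)$ we have
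	\begin{align*}
		\im\langle\hat f,\psi\rangle_M=\im\langle\hat f,\hat gu\rangle_0=0\,.
	\end{align*}
	Thus $\psi\in H_M(W_0')'=H_M(W_0)$. Since $W_0+W_0\subset W_0$, Lemma~\ref{Lemma:Smoothing} gives $\hat g\psi\in H_0(W_0)$. By Lemma~\ref{Lemma:Hardy}, for almost all $q$ the matrix $\hat g^2M^{-1}$ is the boundary value of a matrix $F_q$ with entries in $\mathbb H^2(\mathrm S)$. The function $MF_q-\hat g^2$ is analytic in $\mathrm S$ and has vanishing boundary values on $\Rl$ in $L^2_{\rm loc}$, so it is zero. Taking determinants, we get for almost all $q$
	\begin{align}\label{eq:Det}
		\det M(p(\zeta,q))\cdot\det F_q(\zeta)=\hat g(p(\zeta,q))^{2N},\qquad\zeta\in\mathrm S\,.
	\end{align}
	The entire function $\det M(p(\,\cdot\,,q_0))$ is positive on $\Rl$, so its zero $\zeta_0$ is isolated. By Rouch\'e's theorem, $\det M(p(\,\cdot\,,q))$ has a zero close to $\zeta_0$ for all real $q$ close to $q_0$. As $\hat g$ does not vanish near $z$, this contradicts \eqref{eq:Det}.

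	$ii)\Rightarrow iii)$ Write $z=(z_0,z_1,q)$ and $z_\pm=z_0\pm z_1$, so that $Q_\Cl$ is given by $z_+z_-=m^2+q\cdot q$. For fixed $z_+\neq0$, the determinant is a polynomial in $q\in\Cl^{d-2}$ without zeros, and hence constant. So on the dense set where $z_+z_-\neq0$, it depends only on $z_+$, and likewise only on $z_-$. Because $d\geq3$, every pair $(z_+,z_-)$ occurs on $Q_\Cl$. Hence $\det M$ is constant.

	$iii)\Rightarrow i)$ and \eqref{eq:Sandwich}. By locality, only the inclusions of the symplectic complements need proof. Let $O$ be a wedge or a double cone, and $\psi\in H_M(O')'$. Let $g$ be a real test function and $\tilde O$ a wedge or double cone with $O+\supp g\subset\tilde O$, so that $\tilde O'-\supp g\subset O'$. For $f\in C_c^\infty(\tilde O',\Rl^N)$, the function $\overline{\hat g}\,M^{-1}\hat f$ is the Fourier transform of a real test function supported in $O'$, because $M$ is unimodular.\ Therefore
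	\begin{align*}
		\im\langle\hat g\psi,\hat f\rangle_0=\im\langle\psi,\overline{\hat g}\,M^{-1}\hat f\rangle_M=0\,.
	\end{align*}
	By \eqref{eq:FreeDuality} we have $\hat g\psi\in H_0(\tilde O)$, and Lemma~\ref{Lemma:Smoothing} yields $\hat g^2\psi\in H_M(\tilde O+\supp g)$.

	Now let $g\geq0$ have integral one and let its support shrink to the origin. Then $\hat g^2\psi\to\psi$ in $\Hil_M$ by dominated convergence. If $O$ is a double cone, we can arrange $\tilde O+\supp g\subset O_1$. If $O$ is a wedge, we may assume that its edge contains the origin, and take $\supp g\subset O$ and $\tilde O=O$. This proves both claims.
\end{proof}

\begin{corollary}\label{Cor:Haag}
	Let $M$ be unimodular. Then $\A_M$ satisfies wedge duality. The dual net, defined on double cones by $\hat\A_M(O):=\A_M(O')'$, is local, satisfies Haag duality, and generates the same wedge algebras as $\A_M$. Moreover, $\A_M(O)\subset\hat\A_M(O)\subset\A_M(O_1)$ whenever $\overline O\subset O_1$.
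\end{corollary}
\begin{proof}
	The first and last statements follow by second quantization. If $O\subset W$, then $\A_M(O)\subset\hat\A_M(O)\subset\A_M(W')'=\A_M(W)$, so by additivity the wedge algebras of the two nets agree. Each double cone $\tilde O\subset O'$ lies in a wedge contained in $O'$. Hence the algebras $\hat\A_M(\tilde O)$, $\tilde O\subset O'$, generate $\A_M(O')=\hat\A_M(O)'$. This gives locality and Haag duality.
\end{proof}

In particular, if $\La$ is not a symmetry in the sense of Definition~\ref{Def:Equivalence}, then neither $\A_M$ nor $\hat\A_M$ is covariant under $\La$.

We next determine the symmetries. In \cite{LL15}, a multiplier which maps one local vector to another is a quotient of entire functions of exponential type. Here the multiplier has to respect {\em all} localization regions, which forces it to be a polynomial. The required statement of Paley-Wiener type is classical, and is also proven in Appendix~\ref{Sec:Appendix}.

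\begin{lemma}\label{Lemma:Polynomial}
	Let $B$ be a measurable, polynomially bounded function on $Q$. If the distribution $u(x)=\int_Q\sgn(p_0)B(p)e^{-ipx}d\mu$ vanishes at spacelike $x$, then $B$ agrees almost everywhere with an element of $\R$.
\end{lemma}

\begin{theorem}\label{Thm:Symmetry}
	Let $M,\tilde M$ be unimodular weights of the same size, and $\La$ a Lorentz transformation. The following are equivalent:
	\begin{enumerate}
	\item There exists a $\La$-equivalence from $\A_M$ to $\A_{\tilde M}$.
	\item There exists a matrix $D$ over $\R$ which satisfies the reality condition and
	\begin{align}\label{eq:Isometry}
		D(p)^*\tilde M(\La p)D(p)=M(p)\,,\qquad p\in Q\,.
	\end{align}
	\end{enumerate}
\end{theorem}
\begin{proof}
	$i)\Rightarrow ii)$ The vacuum and the one-particle space are the spectral subspaces of $T$ for the Lorentz invariant sets $\{0\}$ and $Q_+$. After a change of phase, $V$ therefore preserves the vacuum, and restricts to a unitary $V_1:\Hil_M\to\Hil_{\tilde M}$. By \eqref{eq:Recover}, $V_1H_M(W)=H_{\tilde M}(\La W)$ for all wedges.

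	The functions $e^{ipx}$ generate $L^\infty(Q_+)$. Hence the intertwining relation for $T$ implies
	\begin{align}\label{eq:V1}
		(V_1\psi)(\La p)=D(p)\psi(p)
	\end{align}
	with a measurable matrix $D$. Unitarity of $V_1$ gives \eqref{eq:Isometry} almost everywhere on $Q_+$, so $D$ is polynomially bounded. We extend $D$ to $Q$ by the reality condition. Then \eqref{eq:Isometry} holds almost everywhere on $Q$.

	Put $B(p):=\tilde M(\La p)D(p)$, and define the matrix $u$ from $B$ as in Lemma~\ref{Lemma:Polynomial}. Let $f,h$ be real test functions supported in wedges $W$ and $W'$, respectively, and $h_\La:=h\circ\La^{-1}$. Locality of $H_{\tilde M}$ gives
	\begin{align*}
		0=2i\im\langle\widehat{h_\La},V_1\hat f\rangle_{\tilde M}
		=\int_Q\sgn(p_0)\,\hat h^*B\hat f\,d\mu
		=\iint h(y)^{\sf T}u(y-x)f(x)\,dx\,dy\,.
	\end{align*}
	Any two spacelike separated points lie in a pair of opposite wedges, so $u$ vanishes at spacelike points. Thus $B$ has entries in $\R$. As $\tilde M$ is unimodular, so does $D$.

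	$ii)\Rightarrow i)$ By \eqref{eq:Isometry}, the inverse of $D$ is $M^{-1}D^*(\tilde M\circ\La)$, which has entries in $\R$ and satisfies the reality condition. Hence \eqref{eq:V1} defines a unitary with $V_1H_M(O)=H_{\tilde M}(\La O)$ for all regions. Its second quantization is a $\La$-equivalence.
\end{proof}

\noindent{\em Remark:} For $N=1$, a unimodular weight is a constant, so wedge duality implies Lorentz covariance. This is a special case of the theorem of Gaier and Yngvason \cite{GY00}.

\section{Dual nets without boosts}\label{Sec:Examples}

By the preceding section, a counterexample is a unimodular weight which is not isometric over $\R$ to some of its Lorentz transforms. Our main result says that these exist.

\begin{theorem}\label{Thm:Main}
	Let $d\geq3$ and $m>0$.
	\begin{enumerate}
	\item There are unimodular weights $M_\la$, $\la>0$, of size $N=(d+1)(d-2)$, such that a Lorentz transformation $\La$ is a symmetry of $\A_{M_\la}$ if and only if $\La e_0=e_0$. The nets belonging to different values of $\la$ are inequivalent.
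	\item There is a unimodular weight $M$ of size $N=2$ such that some boost is not a symmetry of $\A_M$.
	\end{enumerate}
	In particular, the Haag dual nets $\hat\A_{M_\la}$ and $\hat\A_M$ are not Lorentz covariant.
\end{theorem}

The two parts are proven in the two subsections below. They rely on a common obstruction, which we derive first. For $v\in\R^N$, consider the polynomial function
\begin{align}
	n_v(p):=v(p)^*M(p)v(p)\geq0\,,\qquad p\in Q\,.
\end{align}
We will use unimodular weights with the following property.
\begin{quote}
	$(*)$\quad $M$ depends only on $\vp$, and $n_v$ is unbounded for every non-zero polynomial $v(\vp)$.
\end{quote}
Let $k$ be the least integer $k\geq0$ for which there is a non-zero $v\in\R^N$ with $n_v\leq C\,p_0^{2k}$ on $Q$ for some $C$. We write $\V$ for the non-empty set of all such $v$.

\begin{proposition}\label{Prop:Obstruction}
	Let $M$ be a unimodular weight with property $(*)$.
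	\begin{enumerate}
	\item For each $v\in\V$, the function $n_v$ is a non-constant polynomial in $\vp$ alone.
	\item If $\La$ is a symmetry of $\A_M$, then $n\mapsto n\circ\La^{-1}$ maps the set $\{n_v:v\in\V\}$ into itself.
	\item If $\La$ is a symmetry of $\A_M$ and $\La^{-1}e_0=(\cosh\eta,\,\ve\sinh\eta)$ with $\eta\neq0$, then every $n_v$, $v\in\V$, is invariant under translations of $\vp$ in the direction $\ve$.
	\end{enumerate}
\end{proposition}
\begin{proof}
	{\em i)} Let $r$ be the reflection $p_0\mapsto-p_0$, and decompose $v\in\V$ as in \eqref{eq:Decomposition}. As $M\circ r=M$, we have $n_{v\circ r}=n_v\circ r$. The triangle inequality applied to $v\pm v\circ r$ gives
	\begin{align*}
		n_{v^{(0)}}\leq C\,p_0^{2k}\,,\qquad n_{v^{(1)}}\leq C\,p_0^{2k-2}\,.
	\end{align*}
	If $k=0$, both functions are bounded, and $(*)$ implies $v=0$. So $k\geq1$, and minimality of $k$ implies $v^{(1)}=0$. Thus $n_v$ depends only on $\vp$, and it is unbounded by $(*)$.

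	{\em ii)} With $D$ from Theorem~\ref{Thm:Symmetry}, put $v':=(Dv)\circ\La^{-1}\in\R^N$. Then \eqref{eq:Isometry} gives $n_{v'}=n_v\circ\La^{-1}$. Since $|(\La p)_0/p_0|$ is bounded above and below on $Q$, it follows that $v'\in\V$.

	{\em iii)} By {\em i)}, both $n_v$ and $n_{v'}=n_v\circ\La^{-1}$ are invariant under $r$. Hence $n_v$ is invariant under the two reflections $r$ and $\La^{-1}r\La$, which reverse $e_0$ and $\La^{-1}e_0$, respectively. Their product is a boost in the direction $\ve$ with rapidity $\pm2\eta$. On each orbit of the boosts in this direction, $n_v$ is a Laurent polynomial in $e^\te$, cf.\ \eqref{eq:Orbit}. Being periodic in the real variable $\te$, it is constant. These orbits project onto the lines parallel to $\ve$ in $\vp$-space.
\end{proof}

\subsection{Rotationally covariant nets}

Let $\mathcal S$ be the space of real, symmetric, traceless matrices of size $d-1$, with the trace scalar product and an orthonormal basis fixed. Its dimension is $\frac12(d+1)(d-2)$. We put
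\begin{align}
	w(\vp):=\vp\,\vp^{\sf T}-\frac{\vp^2}{d-1}\,1\in\mathcal S\,,\qquad
	K(\vp)\alpha:=(\vp^{\sf T}\alpha\,\vp)\,w(\vp)\,,\quad\alpha\in\mathcal S\,.
\end{align}
Since $\vp^{\sf T}\alpha\,\vp$ is the scalar product of $w(\vp)$ and $\alpha$, the operator $K(\vp)$ is symmetric. It is a homogeneous polynomial of degree four in $\vp$, and $K^2=\kappa\,(\vp^2)^2K$ with $\kappa=\frac{d-2}{d-1}$. For $\la>0$ we define
\begin{align}
	t(\vp):=\la\,\frac{K(\vp)}{\vp^2}\,,\qquad t(\mathbf 0):=0\,.
\end{align}
This function is homogeneous of degree two, and the powers
\begin{align}
	t^2=\la^2\kappa\,K\,,\qquad t^3=\la^3\kappa^2\,\vp^2K
\end{align}
are polynomials. Playing off $t^2$ and $t^3$ against $t$ is an idea borrowed from Schanuel's construction of line bundles over rings that are not seminormal, see \cite{S80}.

Let $M_\la$ be the matrix \eqref{eq:M}, acting on $\mathcal S\oplus\mathcal S$. It is real, symmetric, even and polynomial in $\vp$. It factorizes as
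\begin{align}\label{eq:Factorization}
	M_\la=G_\la^{\sf T}G_\la\,,\qquad
	G_\la=\begin{pmatrix}1-t^2&-t\\ t&1\end{pmatrix},\qquad
	G_\la^{-1}=\begin{pmatrix}1&t\\ -t&1-t^2\end{pmatrix},
\end{align}
and diagonalizing $t$ shows $\det G_\la=1$. So $M_\la$ is a unimodular weight. Note that $G_\la$ and its inverse are polynomial along every line through the origin, by homogeneity of $t$.

\begin{lemma}\label{Lemma:Star}
	$M_\la$ has property $(*)$.
\end{lemma}
\begin{proof}
	Let $v(\vp)$ be a polynomial with $n_v=|G_\la v|^2$ bounded. Along each line through the origin, $G_\la v$ is a bounded polynomial, and therefore equals $v(\mathbf 0)=:(\alpha,\beta)$. By \eqref{eq:Factorization},
	\begin{align*}
		v=(\alpha+t\beta,\;\beta-t\alpha-t^2\beta)\,.
	\end{align*}
	Hence $t\alpha$ and $t\beta$ are polynomials. It follows that $K\alpha=(\vp^{\sf T}\alpha\,\vp)\,w(\vp)$ vanishes at all complex $\vp\neq0$ with $\vp^2=0$. At these points $w(\vp)=\vp\,\vp^{\sf T}\neq0$, so the quadratic form $\vp^{\sf T}\alpha\,\vp$ vanishes there. It is thus a multiple of $\vp^2$, and as $\alpha$ is traceless, $\alpha=0$. In the same way $\beta=0$, and so $v=0$.
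\end{proof}

\noindent{\em Proof of Theorem~\ref{Thm:Main}~i).} The Lorentz transformations fixing $e_0$ are the $R\in O(d-1)$. They act orthogonally on $\mathcal S$ by $\rho(R)\alpha=R\alpha R^{\sf T}$, and $w(R\vp)=\rho(R)w(\vp)$. So the constant matrix $D=\rho(R)\oplus\rho(R)$ satisfies \eqref{eq:Isometry} with $\tilde M=M=M_\la$, and $R$ is a symmetry.

Suppose that some $\La$ with $\La e_0\neq e_0$ is a symmetry as well. By Lemma~\ref{Lemma:Star} and Proposition~\ref{Prop:Obstruction}~{\em iii)}, all $n_v$, $v\in\V$, are constant in a certain direction $\ve$. By part {\em ii)} of that proposition, the set of these functions is invariant under $O(d-1)$. Hence each of them is constant in every direction, which contradicts part {\em i)}.

Finally, assume that the nets for $\la$ and $\la'$ are equivalent, and let $D=D^{(0)}+p_0D^{(1)}$ be the matrix from Theorem~\ref{Thm:Symmetry}. Then $U:=G_{\la'}DG_\la^{-1}$ is unitary at each point of $Q$. Comparing the two sheets, we see that $G_{\la'}D^{(0)}G_\la^{-1}$ and $|p_0|\,G_{\la'}D^{(1)}G_\la^{-1}$ are bounded. Restricting to lines through the origin, as in Lemma~\ref{Lemma:Star}, shows that the first is constant and $D^{(1)}=0$. So $U$ is a constant unitary. With $X:=\left(\begin{smallmatrix}0&-K\\ K&0\end{smallmatrix}\right)$, we obtain for $\vp\to\mathbf 0$
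\begin{align*}
	D=G_{\la'}^{-1}UG_\la=U+\frac{\la\,UX-\la'\,XU}{\vp^2}+O(|\vp|^4)\,.
\end{align*}
The middle term is homogeneous of degree two, and thus is the quadratic part of the polynomial $D$. Hence $\la\,UX=\la'\,XU$ at complex $\vp\neq0$ with $\vp^2=0$. As $X\neq0$ at such points, taking operator norms gives $\la=\la'$. \hfill$\square$

\medskip

We record two consequences. The first concerns the Bisognano-Wichmann property, and the second shows that Lorentz symmetry can be absent altogether.

\begin{corollary}
	\begin{enumerate}
	\item Let $W$ be any wedge with the origin in its edge, $\La_W(s)$ its boosts in the modular parametrization, and $\Delta$ the modular operator of $(\A_{M_\la}(W),\Om)$. For each $s\neq0$, there is a wedge $W_1$ with $\Delta^{is}\A_{M_\la}(W_1)\Delta^{-is}\neq\A_{M_\la}(\La_W(s)W_1)$.
	\item In each dimension $d\geq3$, there is a Haag dual net of finitely many massive free fields whose only Lorentz symmetry is $\La=1$.
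	\end{enumerate}
\end{corollary}
\begin{proof}
	{\em i)} Borchers' theorem \cite{B92} states that $\Delta^{is}T(x)\Delta^{-is}=T(\La_W(s)x)$. If there were no such $W_1$, then $\La_W(s)$ would be a symmetry. But a non-trivial boost fixes no timelike vector.

	{\em ii)} Take the tensor product of $d$ nets as in Theorem~\ref{Thm:Main}~{\em i)}, with distinct masses in $[m,2m)$, and with $e_0$ replaced by $d$ linearly independent timelike unit vectors. Its net of subspaces is the direct sum of the individual ones, so Corollary~\ref{Cor:Haag} carries over. A unitary implementing $\La$ preserves the one-particle space of each mass, and the proof of Theorem~\ref{Thm:Symmetry} applies to each of them. So $\La$ fixes all $d$ vectors.
\end{proof}

\subsection{Nets with two particle species}

By the remark after Theorem~\ref{Thm:Symmetry}, a counterexample needs $N\geq2$. To reach this bound, we use a hermitian form which underlies Parimala's counterexample to the quadratic analogue of Serre's conjecture \cite{P78}, see also \cite[Ch.~VII]{L06}. With $x=p_1$ and $y=p_2$, it reads
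\begin{align}\label{eq:Parimala}
	M=\begin{pmatrix}a&b\\ \bar b&c\end{pmatrix},\qquad
	\begin{aligned}
		a&=4+y^2(1+x^2)\,,\qquad c=1+x^2y^4\,,\\
		b&=xy(1+y^2)+iy(1+x^2y^2)\,.
	\end{aligned}
\end{align}
Here $\bar b$ is the polynomial with conjugate coefficients. Multiplying out gives $ac-b\bar b=4$, so $M$ is positive definite at real points. The reality condition holds because $a$, $c$ and the real part of $b$ are even, and the imaginary part of $b$ is odd. Thus $M$ is a unimodular weight. The next lemma is essentially Parimala's theorem; we include a direct proof.

\begin{lemma}\label{Lemma:Parimala}
	The weight \eqref{eq:Parimala} has property $(*)$.
\end{lemma}
\begin{proof}
	Let $v=(v_1,v_2)$ be a polynomial with $n_v$ bounded. Fixing any further components of $\vp$, we may assume that $v$ depends only on $x,y$. Put $\sigma:=xy^2$, so that $c=1+\sigma^2$. The identity
	\begin{align*}
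		c\,n_v=|cv_2+\bar bv_1|^2+4|v_1|^2
	\end{align*}
	shows that $v_1$ and $cv_2+\bar bv_1$ are bounded on $\Rl^2$ by a multiple of $(1+\sigma^2)^{1/2}$. Substitute $x=\sigma/y^2$. For fixed real $\sigma$, both become Laurent polynomials in $y$ which are bounded on $\Rl\setminus\{0\}$, and hence do not depend on $y$. So they are polynomials in $\sigma$, of degree at most one:
	\begin{align*}
		v_1=\alpha+\beta\sigma\,,\qquad cv_2+\bar b\,(\alpha+\beta\sigma)=\alpha'+\beta'\sigma\,.
	\end{align*}
	These identities also hold at complex points. On the curves $\sigma=i$ and $\sigma=-i$ we have $c=0$, while
	\begin{align*}
		\bar b=\sigma/y+\sigma y-iy-i\sigma^2/y
	\end{align*}
	equals $2i/y$ and $-2iy$, respectively. Neither is constant, so $\alpha+i\beta=\alpha-i\beta=0$ and $v_1=0$. Now $n_v=c|v_2|^2$ is bounded, which forces $v_2=0$.
\end{proof}

\noindent{\em Proof of Theorem~\ref{Thm:Main}~ii).} Pick $v\in\V$. By Lemma~\ref{Lemma:Parimala} and Proposition~\ref{Prop:Obstruction}~{\em i)}, there is a direction $\ve$ in which $n_v$ is not constant. By part {\em iii)} of that proposition, no non-trivial boost in this direction is a symmetry. \hfill$\square$

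\section{Discussion and Conclusions}\label{Sec:Conclusions}

We have seen that Borchers' two-dimensional covariance theorem has no counterpart for $d\geq3$, and that the equivalence found by Gaier and Yngvason fails as soon as there are two field components. The additional hypotheses in \cite{BGL95,B96,BDFS00} therefore cannot be replaced by duality. Nor does it help to add the time slice property, rotational covariance, a mass gap, or a complete particle interpretation with finitely many species, since the nets of Theorem~\ref{Thm:Main}~{\em i)} have all of these.

These models also have a conventional canonical description. The equal time commutator of $\Phi$ and $\partial_0\Phi$ is given by $M_\la$, viewed as a spatial differential operator. Its inverse is a differential operator as well, so $\Pi=M_\la^{-1}\partial_0\Phi$ is a local canonical momentum. The corresponding classical Hamiltonian,
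\begin{align*}
	\frac12\int\Big(\Pi^{\sf T}M_\la\Pi+\Phi^{\sf T}M_\la^{-1}(m^2-\nabla^2)\Phi\Big)\,d\vx\,,
\end{align*}
is positive and local, and yields the Klein-Gordon equation.

The preferred rest frame is invisible in the spectrum and in the trivial S-matrix. In fact, multiplication by $G_\la$ identifies the representations of translations and rotations for all $\la$ with the one for $M=1$. Only the localization structure depends on $\la$. Thus without Lorentz covariance, a Haag dual net is not determined by its particle content and scattering data, even in the absence of interaction.

It is instructive to compare with \cite{LL15}. There a scalar function on a single boost orbit describes the whole net, and its inner factor accounts for the loss of both duality and covariance. In higher dimensions, zeros still account for the loss of duality, by Theorem~\ref{Thm:Duality}. But once they are absent, a second invariant remains, namely the isometry class of a positive definite unimodular form over $\R$. The factorization \eqref{eq:Factorization} shows how it arises: the form is trivialized by polynomials along each line through the origin, and these trivializations do not fit together. Positive definite forms over the affine plane are related to stable vector bundles \cite{KPS81}, and one may hope for a similar description of the dual free nets.

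All our examples are massive and free. We do not know whether, for an arbitrary asymptotically complete net with only {\em one} particle species and with Reeh-Schlieder property for all double cones, duality implies Lorentz covariance. Theorem~\ref{Thm:Main} shows that some restriction of this kind is needed for a positive result.

\appendix
\section{Appendix}\label{Sec:Appendix}

Here we prove the two statements on the ordinary free field used in Section~\ref{Sec:Characterization}.

\medskip
\noindent{\em Proof of Lemma~\ref{Lemma:Hardy}.} Let $f\in C_c^\infty(W_0,\Rl^N)$. For $x\in W_0$ and $-\pi\leq\tau\leq0$,
\begin{align*}
	\im\big(p(\te+i\tau,q)\,x\big)=m_q\sin\tau\,(x_0\sinh\te-x_1\cosh\te)\geq0\,.
\end{align*}
So the entire function $\zeta\mapsto\hat f(p(\zeta,q))$ is bounded on the closure of $\mathrm S$. By partial integration it decays rapidly there, and thus lies in $\mathbb H^2(\mathrm S,\Cl^N)$. Since $p(\te-i\pi,q)=-p(\te,-q)$, its values on the lower boundary are $\overline{\hat f(p(\te,-q))}$. The squared Hardy norm is at most the sum of the squared $L^2$-norms on the two boundary lines. With $d\mu=\frac12\,d\te\,dq$, we find
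\begin{align*}
	\int dq\,\|\hat f(p(\,\cdot\,,q))\|^2_{\mathbb H^2}\leq4\,\|\hat f\|_0^2\,.
\end{align*}
The analytic continuation therefore extends to a continuous real linear map from $H_0(W_0)$ to $L^2(\Rl^{d-2},\mathbb H^2(\mathrm S,\Cl^N))$. Taking boundary values on $\Rl$ is continuous too, and the claim follows. \hfill$\square$

\medskip
\noindent{\em Proof of Lemma~\ref{Lemma:Polynomial}.} The distribution $u$ is a smooth function of $x_0$ with values in the tempered distributions in $\vx$. With $\omega=(\vp^2+m^2)^{1/2}$, its Cauchy data are
\begin{align*}
	u(0,\vx)=\int\frac{B(\omega,\vp)-B(-\omega,\vp)}{2\omega}\,e^{i\vp\cdot\vx}d\vp\,,\qquad
	i\partial_0u(0,\vx)=\int\frac{B(\omega,\vp)+B(-\omega,\vp)}{2}\,e^{i\vp\cdot\vx}d\vp\,.
\end{align*}
By assumption both are supported at $\vx=\mathbf 0$. Hence the two fractions agree almost everywhere with polynomials $B^{(1)}(\vp)$ and $B^{(0)}(\vp)$, and $B=B^{(0)}+p_0B^{(1)}$. \hfill$\square$

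\end{document}
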